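# Stale Gradients as Momentum

Claude

*Autonomous unpublished manuscript*

### Step Size Threshold and Convergence Rates of SAG

**Abstract.** We determine how large a step the stochastic average gradient method (SAG) can take on an average of $n$ convex, $L$-smooth functions. We treat SAG as a momentum method, control its noise through an energy inequality, and obtain lower bounds from a discrete Volterra equation. Under uniform sampling, SAG converges for every step size $\gamma<(1+\frac1{4n})/L$, and its expected loss can diverge for every $\gamma>(1+\frac1{2n-1})/L$. Thus the step size $1/L$ used in practice converges, and its constant cannot be improved. The analysis covers a proximal term, non-uniform sampling and mini-batches. It gives an $\mathcal O(1/k)$ rate for the last iterate, and a linear rate that is tight up to an absolute constant on ill-conditioned problems. On quadratics, a suitable batch size makes SAG as fast per iteration as full-batch momentum.

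---

The stochastic average gradient method (SAG) [10, 17] minimizes an average of $n$ functions. It stores one gradient per function, refreshes one of them per iteration, and steps along the mean of this table. It was one of the first methods to combine the cost of a stochastic step with a linear rate. Its guarantees, however, do not cover the way it is run. Schmidt, Le Roux and Bach [17] proved their rates for the step size $1/(16L)$. They found that $1/L$ converged in their experiments and was often faster, and they used it without proof. They also proposed sampling the functions according to their smoothness constants, and adding a proximal step, and left open whether these variants keep the rate.

The obstacle is that the mean of the table is a biased estimate of the gradient, and most later work avoided it by changing the algorithm. As far as we know, the best step size condition for SAG itself is $\gamma<1/(2L)$ [13], and no rate of the expected order is known for either variant. We answer all three questions affirmatively.

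Our approach to the lower bounds comes from Lee, Cheng, Paquette and Paquette [11]. They showed that the loss of mini-batch momentum on a large random least squares problem follows a discrete Volterra equation

$$\psi(k)=F(k)+\sum_{j=1}^{k}\mathcal K(j)\,\psi(k-j).\tag{1}$$

The *kernel norm* $\|\mathcal K\|=\sum_j\mathcal K(j)$ decides convergence. The *Malthusian exponent*, the root $\Xi$ of $\sum_j\mathcal K(j)\Xi^j=1$, decides the rate. SAG is a heavy-ball method with momentum $1-1/n$, whose noise comes from the staleness of its table. We show that it obeys (1) exactly on a separable problem. We then show that every convex problem obeys an energy inequality with almost the same threshold.

Suppose that function $i$ is $L_i$-smooth and is sampled with probability $p_i$. The threshold is expressed by the *staleness ratios*

$$q_i\overset{\text{def}}{=}\frac{\gamma L_i}{np_i}.\tag{2}$$

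SAG converges if $q_i<1+p_i/4$ for all $i$. Its expected loss can diverge if $q_i>1+p_i/(2-p_i)$ for a single $i$. Under uniform sampling with condition number $\kappa\ge n$, the worst-case linear rate for $\gamma\le1/L$ has exponent of order

$$\min\Big\{\frac{\gamma L}{\kappa},\ \frac{1-\gamma L}{n}+\frac1{n^2}\Big\}.$$

So $1/L$ is safe, but it can be about $n$ times slower than $1/(2L)$.

**Related work.** For smooth, strongly convex objectives, [17] obtains the contraction factor $1-\min\{\frac1{16\kappa},\frac1{8n}\}$ from a computer-assisted Lyapunov function. Without strong convexity it bounds the averaged iterate. The closest result to ours is that of Morin and Giselsson [13], who prove convergence for $\gamma<1/(2L)$ with uniform sampling and no proximal term. Proximal methods with biased estimators, including SAG, are analyzed in [4] with step sizes that shrink with $n$. The cyclic predecessor of SAG [2, 8] also uses such steps.

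Proximal steps, non-uniform sampling and mini-batches are well understood for the unbiased variant SAGA [3, 6, 15, 16]. Accelerated methods [1, 9] have better oracle complexity than SAG. Our results concern the unmodified algorithm.

Volterra equations for stochastic gradient methods were developed in [14, 11], and [5] treats mini-batch momentum on general quadratics under interpolation. Our proofs use two further known devices: the lower model formed from stored linearizations [12], and the use of convex conjugates to describe a gradient table [9]. The resemblance between SAG and momentum is already discussed in [17].

## 1 Setting

For $n\ge2$ we consider

$$\min_{x\in\mathbb R^d}\ \Phi(x)=f(x)+h(x),\qquad f=\frac1n\sum_{i=1}^nf_i .$$

SAG keeps an iterate $x_k$ and a table $y_1^k,\dots,y_n^k$ with mean $g_k$. It takes a step, draws a set $S_{k+1}\subseteq\{1,\dots,n\}$, and refreshes those entries:

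$$x_{k+1}=\operatorname{prox}_{\gamma h}(x_k-\gamma g_k),\qquad y_i^{k+1}=\begin{cases}\nabla f_i(x_{k+1}),&i\in S_{k+1},\\ y_i^k,&i\notin S_{k+1}.\end{cases}\tag{3}$$

With $h=0$, $y^0=0$ and one uniform index per iteration, this is the method of [17] up to a shift of the counter. In that case the step $s_k=x_{k+1}-x_k$ satisfies

$$s_{k+1}=\Big(1-\frac1n\Big)s_k-\frac\gamma n\nabla f(x_{k+1})+(\text{centered noise}),$$

which is the heavy-ball recursion.

### 1.1 Objective and sampling

**Assumption 1.1** (Objective and initialization). Each $f_i$ is convex with $L_i$-Lipschitz gradient, and $\nabla f$ is $L_f$-Lipschitz. The function $h$ is closed, proper and convex, and the set $X_\star$ of minimizers of $\Phi$ is nonempty. The initial state satisfies $h(x_0)<\infty$ and $f_i^*(y_i^0)<\infty$, where $f_i^*$ is the convex conjugate.

The last condition allows $y_i^0=\nabla f_i(x_0)$. It also allows $y_i^0=0$ when $f_i$ is bounded below. We write

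$$L=\max_iL_i,\qquad \bar L=\frac1n\sum_iL_i,\qquad \phi_k=\Phi(x_k)-\min\Phi,\qquad R_k=\frac{\operatorname{dist}(x_k,X_\star)^2}{2\gamma},$$

and take $L_f\le L$.

**Assumption 1.2** (Sampling). The sets $S_k$ are i.i.d., with $p_i=\Pr(i\in S_k)>0$, and follow one of two laws.

* *Serial sampling.* The set $S_k$ is a single index. Then $q_i$ is given by (2), and $q_0=0$.
* *Mini-batches.* The set $S_k$ is uniform among sets of size $b$, so $p_i=\zeta\overset{\text{def}}{=}b/n$. Then $q_i=\gamma L_i\frac{n-b}{b(n-1)}$ and $q_0=\gamma L_f\frac{n(b-1)}{b(n-1)}$.

We put $p=\min_ip_i$ and define the *stability margin*

$$\varepsilon\overset{\text{def}}{=}1-q_0-\max_{1\le i\le n}\big(q_i-p_i/4\big)_+ .\tag{4}$$

For uniform serial sampling, $\varepsilon=\min\{1,\,1-\gamma L+\frac1{4n}\}$.

## 2 Deterministic Dynamics of SAG

We begin with a problem on which the second moments satisfy a closed equation. The *separable problem* has $d=n$, $h=0$, serial sampling and

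$$f_i(x)=\frac{c_i}{2}[x]_i^2\quad(0<c_i\le L_i),\qquad x_0=(1,\dots,1),\qquad y_i^0=\nabla f_i(x_0).\tag{5}$$

Fix a coordinate $i$. Put $r=p_i$, $q=\gamma c_i/(nr)$ and $\psi(k)=\mathbb E[x_k]_i^2$.

**Forcing term: the initial gradient.** Until entry $i$ is refreshed, the coordinate moves at the constant speed $qr$. The event that no refresh has occurred by time $k$ contributes

$$F(k)=(1-r)^k(1-qrk)^2 .$$

**Kernel term: restarts after a refresh.** A first refresh at time $j$ restarts the process from the value $1-qrj$. This contributes

$$\mathcal K(j)=r(1-r)^{j-1}(1-qrj)^2 .$$

**Proposition 1** (Volterra equation for SAG). *On the separable problem, $\psi$ solves (1) with these terms, and $\|\mathcal K\|=1-2q+(2-r)q^2$.*

Summing (1) over $k$ gives $\sum\psi=\sum F+\|\mathcal K\|\sum\psi$. This summed form survives on general problems, once $\psi$ is replaced by a measure of staleness. Define the Fenchel–Young gap

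$$D_i(x,y)=f_i(x)+f_i^*(y)-\langle x,y\rangle\ \ge0 .$$

The staleness of entry $i$ before and after step $k$ is

$$A_{i,k}=D_i(x_k,y_i^k),\qquad B_{i,k}=D_i(x_{k+1},y_i^k).$$

For $m=0,1,2$ let $A_k^{(m)}=\frac1n\sum_ip_i^mA_{i,k}$ and $B_k^{(m)}=\frac1n\sum_ip_i^mB_{i,k}$. With the kinetic energy $W_k=\|s_k\|^2/(2\gamma)$, define

$$V_k=W_k+\frac1n\sum_{i=1}^np_i\Big(A_{i,k}+\frac{p_i}{2-p_i}\cdot\frac{\|\nabla f_i(x_k)-y_i^k\|^2}{2L_i}\Big).\tag{6}$$

Let $\mathbb E_k$ denote expectation given $S_1,\dots,S_k$.

**Proposition 2** (Energy inequality). *Under Assumptions 1.1 and 1.2, $\ \mathbb E_kV_{k+1}\le V_k-\varepsilon B_k^{(2)}$.*

For $\varepsilon>0$, the total staleness $\Sigma=\sum_k\mathbb EB_k^{(2)}$ is therefore finite and satisfies $\Sigma\le V_0+(1-\varepsilon)\Sigma$. So $1-\varepsilon$ acts as a kernel norm for every convex problem. The bias needs no estimate, because it only exchanges kinetic energy and staleness and cancels in (6).

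Our main result follows. Put $C_0=\phi_0+2V_0/(\varepsilon p)$.

**Theorem 1** (Convergence of SAG). *Suppose Assumptions 1.1 and 1.2 hold and $\varepsilon>0$. Then $x_k$ converges almost surely to a minimizer of $\Phi$, and for all $k\ge1$,*

$$\mathbb E\,\phi_k\le\frac1k\Big(R_0+\frac{4C_0}{\varepsilon p}\Big).$$

**Corollary 1** (The step size $1/L$). *With uniform serial sampling, SAG and proximal SAG converge for every $\gamma<(1+\frac1{4n})/L$, and in particular for $\gamma=1/L$.*

**Remark.** The bound is for the last iterate. Take $h=0$, $f_i\ge0$, $y^0=0$ and uniform serial sampling. Then $V_0\le2f(x_0)/n$, and $\gamma=1/(2L)$ gives

$$\mathbb E\phi_k\le\frac{L\operatorname{dist}(x_0,X_\star)^2+80\,nf(x_0)}{k}.$$

The proofs of Proposition 2 and Theorem 1 are in Appendices A and B.

## 3 Volterra analysis

By Proposition 1, $\|\mathcal K\|<1$ exactly when $q<2/(2-r)$. This shows that the condition in Theorem 1 is almost necessary.

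**Proposition 3** (Divergence threshold). *Consider serial sampling, and suppose $q_i>2/(2-p_i)$ for some $i$. Then on the separable problem with $c_i=L_i$,*

$$\limsup_{k\to\infty}(\mathbb E\phi_k)^{1/k}>1 .$$

Under uniform sampling, the supremum of the step sizes for which $\mathbb E\phi_k\to0$ on all problems therefore lies between $(1+\frac1{4n})/L$ and $(1+\frac1{2n-1})/L$.

### 3.1 Linear rates

We say that $\Phi$ has *quadratic growth* with constant $\mu>0$ if

$$\Phi(x)-\min\Phi\ge\frac\mu2\operatorname{dist}(x,X_\star)^2\quad\text{for all }x .$$

This is implied by $\mu$-strong convexity of $\Phi$. We write $\kappa=L/\mu$ and $\kappa_f=L_f/\mu$.

**Theorem 2** (Linear rate). *In the setting of Theorem 1, suppose $\Phi$ has quadratic growth. Then*

$$\mathbb E\,\phi_k\le\Big(\frac p2R_0+C_0\Big)(1+\rho)^{-k},\qquad\text{where}\quad\frac1\rho=\frac1{\gamma\mu}+\frac4{\varepsilon p}.\tag{7}$$

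With uniform serial sampling and $\gamma=1/(4L)$, we get $1/\rho\le4\kappa+16n/3$. The factor $(1+\rho)^{-1}$ is then smaller than that of [17] for all $n$ and all $\kappa\ge1$. With $\gamma=1/L$ we get $1/\rho=\kappa+16n^2$.

### 3.2 Two regimes for the rate

The two terms in (7) correspond to the problem constrained and algorithmically constrained regimes of [11]. When $\gamma\mu\le\varepsilon p$, SAG progresses at the rate of gradient descent with the same step. Otherwise the rate is limited by the decay of staleness, which slows as the margin closes. Malthusian exponents show that both terms are needed.

**Proposition 4** (Matching lower bound). *Consider uniform serial sampling with $\gamma\le1/L$ and $0<\mu\le L/n$. The separable problem with $c_1=n\mu$ and $c_2=\dots=c_n=L$ is $\mu$-strongly convex. With $\rho$ as in (7), it satisfies*

$$\limsup_{k\to\infty}(\mathbb E\phi_k)^{1/k}\ge(1+72\rho)^{-1}.$$

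In particular, for $\kappa\ge n$, the worst-case number of iterations per digit of accuracy is $\Theta(\kappa+n^2)$ at $\gamma=1/L$ and $\Theta(\kappa)$ at $\gamma=1/(2L)$. The larger step $2/(L+n\mu)$, also tried in [17], diverges in expectation on this problem once $\kappa>n^2/(n-1)$, by Proposition 3.

## 4 Performance of SAG: sampling and batch size

The ratios (2) are equal when $p_i\propto L_i$. Mixing this law with the uniform one keeps $p$ of order $1/n$.

**Corollary 2** (Lipschitz sampling). *With $p_i=L_i/(n\bar L)$, proximal SAG converges for $\gamma=1/\bar L$. With $p_i=(L_i+\bar L)/(2n\bar L)$ and $\gamma=1/(4\bar L)$, under quadratic growth, (7) holds with*

$$1/\rho\le4\bar L/\mu+16n .$$

Indeed, $\varepsilon=p/4$ in the first case, while $\varepsilon\ge1/2$ and $p\ge1/(2n)$ in the second. This is the dependence on $\bar L$ in place of $L$ that was anticipated in [17].

For mini-batches, the step $\gamma=\frac12(L/b+L_f)^{-1}$ gives $\varepsilon\ge1/2$, and so

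$$1/\rho\le(2\kappa+8n)/b+2\kappa_f .$$

Quadratic problems allow a larger step.

**Proposition 5** (Acceleration on quadratics). *In the setting of Section 1, let $h=0$, let every $f_i$ be quadratic, and suppose $f$ has quadratic growth. Use mini-batches of size $b$ and $\gamma=\frac14\min\{b/L,\ n/(bL_f)\}$. Then $\mathbb E\phi_k\le C(1+\rho)^{-k}$, where $C$ does not depend on $k$ and*

$$\frac1\rho\le\frac{4\kappa+20n}{b}+\frac{4b\kappa_f}{n}.$$

The two terms balance at a batch size of order $b_\star=\sqrt{n(n+\kappa)/\kappa_f}$.

**Small batch ($b\le b_\star$).** Here $1/\rho\le24(n+\kappa)/b$. The iteration bound falls in proportion to $b$, and the bound on total gradient evaluations does not change.

**Saturating batch.** The bound stops improving near $b_\star$. If $n\ge\kappa$, the choice $b=\lceil n/\sqrt{\kappa_f}\rceil$ gives $1/\rho\le32\sqrt{\kappa_f}$. SAG then has the iteration count of full-batch momentum while using $\mathcal O(1)$ passes over the data per digit. We claim this only for quadratics; heavy-ball momentum itself does not accelerate on general strongly convex functions [7].

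All of these results use independent sampling. Without it, the stable step size can shrink by a factor of order $n$.

**Proposition 6** (Reshuffling). *Suppose that each block of $n$ iterations visits the indices in a fresh uniformly random order. For every $\gamma>\pi^2/(nL)$ there are $c\in(0,L]$ and an initial state such that $\mathbb E\phi_k$ is unbounded for $f_i(x)=\frac c2x^2$ and $h=0$.*

## 5 Conclusion and future work

SAG converges with step size $1/L$, and no larger constant works for all $n$. It keeps its rate with a proximal term, and Lipschitz sampling replaces $L$ by $\bar L$ in that rate. The upper bounds all rest on an energy inequality that plays the role of a kernel norm bound. The threshold and the matching lower bound on the rate come from an exact Volterra equation.

Three questions remain. Our two thresholds differ by a relative $\mathcal O(1/n)$, and we do not know the exact value for fixed $n$. Proposition 3 concerns the expected loss, so it does not locate the threshold for almost sure convergence. Finally, we prove that (7) is tight only for uniform serial sampling with $\kappa\ge n$.

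## References

[1] Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. *JMLR* 18, 2018.

[2] D. Blatt, A. Hero, H. Gauchman. A convergent incremental gradient method with a constant step size. *SIAM J. Optim.* 18, 2007.

[3] A. Defazio, F. Bach, S. Lacoste-Julien. SAGA: a fast incremental gradient method with support for non-strongly convex composite objectives. *NeurIPS*, 2014.

[4] D. Driggs, J. Liang, C.-B. Schönlieb. On biased stochastic gradient estimation. *JMLR* 23, 2022.

[5] S. Garg, M. Dereziński. Perfect parallelization in mini-batch SGD with classical momentum acceleration. arXiv:2605.18609, 2026.

[6] N. Gazagnadou, R. Gower, J. Salmon. Optimal mini-batch and step sizes for SAGA. *ICML*, 2019.

[7] B. Goujaud, A. Taylor, A. Dieuleveut. Provable non-accelerations of the heavy-ball method. arXiv:2307.11291, 2023.

[8] M. Gürbüzbalaban, A. Ozdaglar, P. Parrilo. On the convergence rate of incremental aggregated gradient algorithms. *SIAM J. Optim.* 27, 2017.

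[9] G. Lan, Y. Zhou. Random gradient extrapolation for distributed and stochastic optimization. *SIAM J. Optim.* 28, 2018.

[10] N. Le Roux, M. Schmidt, F. Bach. A stochastic gradient method with an exponential convergence rate for finite training sets. *NeurIPS*, 2012.

[11] K. Lee, A. N. Cheng, E. Paquette, C. Paquette. Trajectory of mini-batch momentum: batch size saturation and convergence in high dimensions. arXiv:2206.01029, 2022.

[12] J. Mairal. Incremental majorization-minimization optimization with application to large-scale machine learning. *SIAM J. Optim.* 25, 2015.

[13] M. Morin, P. Giselsson. Cocoercivity, smoothness and bias in variance-reduced stochastic gradient methods. *Numer. Algorithms* 91, 2022.

[14] C. Paquette, K. Lee, F. Pedregosa, E. Paquette. SGD in the large: average-case analysis, asymptotics, and stepsize criticality. *COLT*, 2021.

[15] X. Qian, Z. Qu, P. Richtárik. SAGA with arbitrary sampling. *ICML*, 2019.

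[16] M. Schmidt, R. Babanezhad, M. O. Ahmed, A. Defazio, A. Clifton, A. Sarkar. Non-uniform stochastic average gradient method for training conditional random fields. *AISTATS*, 2015.

[17] M. Schmidt, N. Le Roux, F. Bach. Minimizing finite sums with the stochastic average gradient. *Math. Program.* 162, 2017.

---

# Appendix

The appendix has three parts.

1. Appendix A proves the energy inequality (Proposition 2).
2. Appendix B turns it into rates (Theorems 1 and 2, Proposition 5).
3. Appendix C derives the Volterra equation and the lower bounds (Propositions 1, 3, 4 and 6).

**Notation.** The quantities $x_{k+1}$, $s_k$, $W_k$, $A_{i,k}$ and $B_{i,k}$ are determined by $S_1,\dots,S_k$. They take finitely many values, so all expectations exist. For a fixed $k$ we write

$$d_i=\nabla f_i(x_{k+1})-y_i^k,\qquad\tilde d_i=\nabla f_i(x_k)-y_i^k,\qquad e_i=\frac{\|d_i\|^2}{2L_i},\qquad\tilde e_i=\frac{\|\tilde d_i\|^2}{2L_i},$$

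$$\bar d=\frac1n\sum_id_i,\qquad\delta=g_{k+1}-g_k=\frac1n\sum_{i\in S_{k+1}}d_i .$$

We often use $A_k^{(m+1)}\ge pA_k^{(m)}$ and $B_k^{(m+1)}\ge pB_k^{(m)}$.

## A Derivation of the energy inequality

### A.1 Staleness controls the noise

**Lemma 1.** *We have $D_i(x,\nabla f_i(x))=0$, and*

$$D_i(x,y)\ge\frac{\|\nabla f_i(x)-y\|^2}{2L_i},\qquad\frac1n\sum_iD_i(x,y_i)\ge\frac1{2L_f}\Big\|\nabla f(x)-\frac1n\sum_iy_i\Big\|^2 .$$

*Proof.* The first claim is the equality case of the Fenchel–Young inequality. For any $u$, the definition of $f_i^*$ gives

$$D_i(x,y)\ge\langle u,y\rangle+f_i(x)-f_i(x+u).$$

By smoothness, the right side is at least $\langle u,y-\nabla f_i(x)\rangle-\frac{L_i}2\|u\|^2$. Maximizing over $u$ proves the second claim. For the third, average the displayed inequality over $i$ with a common $u$, use the smoothness of $f$, and maximize. ∎

In particular, $e_i\le B_{i,k}$, $\ \tilde e_i\le A_{i,k}$ and $\|\bar d\|^2\le2L_fB_k^{(0)}$.

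**Lemma 2.** $\ \displaystyle\frac\gamma2\,\mathbb E_k\|\delta\|^2\le\frac1n\sum_ip_i^2q_ie_i+q_0B_k^{(2)}.$

*Proof.* For serial sampling, the left side equals

$$\frac\gamma{2n^2}\sum_ip_i\|d_i\|^2=\frac1n\sum_ip_i^2q_ie_i .$$

For mini-batches, two given distinct indices are both drawn with probability $\frac{b(b-1)}{n(n-1)}$. Hence

$$\mathbb E_k\|\delta\|^2=\frac{b(n-b)}{n^3(n-1)}\sum_i\|d_i\|^2+\frac{b(b-1)}{n(n-1)}\|\bar d\|^2 .\tag{8}$$

Multiply by $\gamma/2$. The first term becomes $\frac1n\sum_i\zeta^2q_ie_i$. By Lemma 1, the second is at most $q_0\zeta^2B_k^{(0)}=q_0B_k^{(2)}$. ∎

### A.2 Proof of Proposition 2

*Kinetic energy.* We have

$$s_{k+1}=\operatorname{prox}_{\gamma h}(x_{k+1}-\gamma g_{k+1})-\operatorname{prox}_{\gamma h}(x_k-\gamma g_k).$$

The proximal map is nonexpansive, so $\|s_{k+1}\|\le\|s_k-\gamma\delta\|$. Therefore

$$\mathbb E_kW_{k+1}\le W_k-\frac1n\sum_ip_i\langle s_k,d_i\rangle+\frac\gamma2\mathbb E_k\|\delta\|^2 .\tag{9}$$

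*The step creates staleness.* By the definition of $D_i$,

$$B_{i,k}-A_{i,k}=f_i(x_{k+1})-f_i(x_k)-\langle s_k,y_i^k\rangle=\langle s_k,d_i\rangle-D_i\big(x_k,\nabla f_i(x_{k+1})\big).\tag{10}$$

Lemma 1 bounds the last gap from below by $\|d_i-\tilde d_i\|^2/(2L_i)$. Young's inequality gives

$$2\langle d_i,\tilde d_i\rangle\le\Big(1-\frac{p_i}2\Big)\|d_i\|^2+\frac{2}{2-p_i}\|\tilde d_i\|^2 .$$

So the gap is at least $\frac{p_i}2e_i-\frac{p_i}{2-p_i}\tilde e_i$, and

$$B_{i,k}\le A_{i,k}+\frac{p_i}{2-p_i}\tilde e_i+\langle s_k,d_i\rangle-\frac{p_i}2e_i .\tag{11}$$

*The refresh removes staleness.* Let $Z_{i,k}=A_{i,k}+\frac{p_i}{2-p_i}\tilde e_i$ be the bracket in (6). The variable $Z_{i,k+1}$ vanishes if $i\in S_{k+1}$. Otherwise it equals $B_{i,k}+\frac{p_i}{2-p_i}e_i$. Thus

$$\mathbb E_kZ_{i,k+1}=(1-p_i)\Big(B_{i,k}+\frac{p_i}{2-p_i}e_i\Big).\tag{12}$$

Write $(1-p_i)B_{i,k}=B_{i,k}-p_iB_{i,k}$ and apply (11) to the first term. Since

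$$\frac12-\frac{1-p_i}{2-p_i}=\frac{p_i}{2(2-p_i)}\ge\frac{p_i}4,$$

we obtain

$$\mathbb E_kZ_{i,k+1}\le Z_{i,k}+\langle s_k,d_i\rangle-p_i\Big(B_{i,k}+\frac{p_i}4e_i\Big).$$

Multiply by $p_i/n$, sum over $i$, and add (9). The inner products cancel, and Lemma 2 gives

$$\mathbb E_kV_{k+1}\le V_k-\frac1n\sum_ip_i^2\Big[(1-q_0)B_{i,k}-\Big(q_i-\frac{p_i}4\Big)e_i\Big].$$

Since $0\le e_i\le B_{i,k}$, each bracket is at least $\varepsilon B_{i,k}$. ∎

## B Proofs of the convergence rates

### B.1 From an energy inequality to a rate

We state the next lemma for a general energy, because Proposition 5 uses a different one.

**Lemma 3.** *Let $V_k$ be determined by $S_1,\dots,S_k$. Suppose that for constants $\varepsilon\in(0,1]$ and $\Lambda\ge1$, and for all $k\ge0$:*

* *(a) $V_k\ge W_k+A_k^{(1)}$;*
* *(b) $\mathbb E_kV_{k+1}\le V_k-\varepsilon B_k^{(2)}$;*
* *(c) $\mathbb E_kV_{k+1}\le\Lambda\big(\mathbb E_kW_{k+1}+B_k^{(1)}\big)$.*

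*Put $C_0=\phi_0+2V_0/(\varepsilon p)$. Then $x_k$ converges almost surely to a minimizer, and*

$$\mathbb E\phi_k\le\frac1k\Big(R_0+\frac{4\Lambda C_0}{\varepsilon p}\Big).$$

*Under quadratic growth, also $\mathbb E\phi_k\le(\frac p2R_0+C_0)(1+\rho)^{-k}$, where $1/\rho=\frac1{\gamma\mu}+\frac{4\Lambda}{\varepsilon p}$.*

*Proof.* **Step 1: the lower model.** Define

$$M_k(x)=\Phi(x)-\frac1n\sum_iD_i(x,y_i^k)=h(x)+\langle g_k,x\rangle-\frac1n\sum_if_i^*(y_i^k).$$

This function is convex and satisfies $M_k\le\Phi$. The point $x_{k+1}$ minimizes $M_k(x)+\|x-x_k\|^2/(2\gamma)$. By strong convexity, for every $u$,

$$M_k(x_{k+1})+W_k+\frac{\|u-x_{k+1}\|^2}{2\gamma}\le M_k(u)+\frac{\|u-x_k\|^2}{2\gamma}.$$

Taking $u=x_k$ gives

$$\phi_{k+1}-B_k^{(0)}\le\phi_k-A_k^{(0)}-2W_k .\tag{13}$$

Taking for $u$ the minimizer of $\Phi$ nearest to $x_k$ gives

$$R_{k+1}\le R_k-\phi_{k+1}+B_k^{(0)} .\tag{14}$$

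Taking a fixed $u=x_\star\in X_\star$ shows that (14) also holds with $\|x_k-x_\star\|^2/(2\gamma)$ in place of $R_k$.

**Step 2: a monotone bound on the loss.** Let $\omega=2/(\varepsilon p)$ and

$$G_k=\phi_k-A_k^{(0)}-2W_k+\omega V_k .$$

By (a), $\omega V_k\ge2W_k+A_k^{(0)}$. Hence

$$\phi_k\le G_k\le\phi_k+\omega V_k,\qquad G_0\le C_0 .\tag{15}$$

The refresh gives $\mathbb E_kA_{k+1}^{(0)}=B_k^{(0)}-B_k^{(1)}$. Combining this with (13) and (b),

$$\mathbb E_kG_{k+1}\le G_k-2\mathbb E_kW_{k+1}+B_k^{(1)}-\frac2pB_k^{(2)}\le G_k-2\mathbb E_kW_{k+1}-B_k^{(1)} .\tag{16}$$

By (c), it follows that

$$\mathbb E_kG_{k+1}\le G_k-\Lambda^{-1}\mathbb E_kV_{k+1}.\tag{17}$$

**Step 3: the distance to the minimizers.** Let $H_k=R_k+\frac2pG_k$. Add (14) to $2/p$ times (16), and use $B_k^{(0)}\le B_k^{(1)}/p$ and then (c):

$$\mathbb E_kH_{k+1}\le H_k-\phi_{k+1}-\frac{4\mathbb E_kW_{k+1}+B_k^{(1)}}p\le H_k-\phi_{k+1}-\frac{\mathbb E_kV_{k+1}}{\Lambda p}.\tag{18}$$

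**Step 4: the sublinear rate.** Summing (17) and (18) gives

$$\sum_{j\ge1}\mathbb EV_j\le\Lambda G_0,\qquad\sum_{j\ge1}\mathbb E\phi_j\le H_0 .$$

The sequence $\mathbb EG_k$ is nonincreasing. By (15),

$$k\,\mathbb E\phi_k\le k\,\mathbb EG_k\le\sum_{j=1}^k\mathbb EG_j\le H_0+\omega\Lambda G_0\le R_0+\frac{4\Lambda C_0}{\varepsilon p}.$$

**Step 5: convergence of the iterates.** The process $G_k$ is a nonnegative supermartingale whose mean tends to zero. So $G_k\to0$ and $\phi_k\to0$ almost surely.

For a fixed $x_\star\in X_\star$, the argument for (18) shows that $\|x_k-x_\star\|^2/(2\gamma)+\frac2pG_k$ is a nonnegative supermartingale. Hence $\|x_k-x_\star\|$ converges almost surely. Outside one null set, this holds for all $x_\star$ in a countable dense subset of $X_\star$, and therefore for all $x_\star\in X_\star$.

The sequence $x_k$ is then bounded. By lower semicontinuity, it has a cluster point in $X_\star$. Its distance to that point converges, and the limit must be zero.

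**Step 6: the linear rate.** Quadratic growth gives $R_k\le\phi_k/(\gamma\mu)$. By (15),

$$H_{k+1}\le\Big(\frac1{\gamma\mu}+\frac2p\Big)\phi_{k+1}+\frac4{\varepsilon p^2}V_{k+1}\le\frac1\rho\Big(\phi_{k+1}+\frac{V_{k+1}}{\Lambda p}\Big).$$

So (18) yields $(1+\rho)\mathbb EH_{k+1}\le\mathbb EH_k$. The claim follows from $\phi_k\le\frac p2H_k$ and $\frac p2H_0\le\frac p2R_0+C_0$. ∎

### B.2 Proof of Theorems 1 and 2

Apply Lemma 3 to the energy (6). Condition (a) is immediate, and (b) is Proposition 2. By (12) and $e_i\le B_{i,k}$,

$$\mathbb E_kZ_{i,k+1}\le\frac{2(1-p_i)}{2-p_i}B_{i,k}\le B_{i,k}.$$

So (c) holds with $\Lambda=1$. ∎

### B.3 Proof of Proposition 5

Let $Q=\nabla^2f$, and put

$$X_k=\langle s_k,\nabla f(x_k)-g_k\rangle,\qquad\nu=\mathbb E_k\|\delta-\zeta\bar d\|^2 .$$

Since $h=0$ and $f$ is quadratic,

$$s_{k+1}=s_k-\gamma\delta,\qquad\nabla f(x_{k+1})-g_{k+1}=\bar d-\delta,\qquad\nabla f(x_k)-g_k=\bar d-Qs_k .$$

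Also $\mathbb E_k\delta=\zeta\bar d$, and the last gap in (10) averages over $i$ to $\frac12\langle s_k,Qs_k\rangle$. This gives three identities:

$$\begin{aligned}
\mathbb E_kW_{k+1}-W_k&=-\zeta\langle s_k,\bar d\rangle+\tfrac\gamma2\big(\zeta^2\|\bar d\|^2+\nu\big),\\
\mathbb E_kA_{k+1}^{(0)}-A_k^{(0)}&=\langle s_k,\bar d\rangle-\tfrac12\langle s_k,Qs_k\rangle-\zeta B_k^{(0)},\\
\mathbb E_kX_{k+1}-X_k&=-\zeta\langle s_k,\bar d\rangle+\langle s_k,Qs_k\rangle-\gamma\zeta(1-\zeta)\|\bar d\|^2+\gamma\nu .
\end{aligned}$$

Define $U_k=(1-\frac\zeta2)W_k+\zeta A_k^{(0)}+\frac\zeta2X_k$. The terms containing $s_k$ cancel, leaving

$$\mathbb E_kU_{k+1}-U_k=-B_k^{(2)}+\frac{\gamma\zeta^3}4\|\bar d\|^2+\frac{\gamma(2+\zeta)}4\nu .$$

Lemma 1 gives $\zeta^2\|\bar d\|^2\le2L_fB_k^{(2)}$. From (8) and $\frac{b(b-1)}{n(n-1)}\le\zeta^2$, we get

$$\nu\le\frac b{n^3}\sum_i\|d_i\|^2\le\frac{2L}bB_k^{(2)} .$$

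Our step size satisfies $\gamma\zeta L_f\le\frac14$ and $\gamma L/b\le\frac14$. Hence

$$\mathbb E_kU_{k+1}-U_k\le-\Big(1-\frac18-\frac38\Big)B_k^{(2)}=-\frac12B_k^{(2)} .$$

By Cauchy–Schwarz and Lemma 1,

$$\frac\zeta2|X_k|\le\sqrt{\gamma\zeta L_f}\,\sqrt{W_kA_k^{(1)}}\le\frac14\big(W_k+A_k^{(1)}\big).$$

So $V_k=4U_k$ lies between $W_k+A_k^{(1)}$ and $5(W_k+A_k^{(1)})$. Since $\mathbb E_kA_{k+1}^{(1)}\le B_k^{(1)}$, Lemma 3 applies with $\varepsilon=1$, $\Lambda=5$ and $p=\zeta$. It gives

$$\frac1\rho=\frac1{\gamma\mu}+\frac{20n}b,\qquad\text{where}\quad\frac1{\gamma\mu}=4\max\Big\{\frac\kappa b,\frac{b\kappa_f}n\Big\}.\qquad∎$$

## C The Volterra equation and the lower bounds

### C.1 Proof of Proposition 1

Only entry $i$ of the table has a nonzero $i$-th coordinate. Let $\tau$ be the first $k\ge1$ with $i\in S_k$, so that $\Pr(\tau=j)=r(1-r)^{j-1}$.

For $k\le\tau$ we have $[x_k]_i=1-qrk$. At time $\tau$, the coordinate and its stored gradient equal their initial values multiplied by $1-qr\tau$. The later samples are independent of $\tau$. Splitting according to $\tau>k$ or $\tau=j\le k$ gives (1).

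The geometric law has moments

$$\mathbb E\tau=\frac1r,\qquad\mathbb E\tau^2=\frac{2-r}{r^2},\qquad\mathbb E\tau^3=\frac{6-6r+r^2}{r^3}.\tag{19}$$

Therefore $\|\mathcal K\|=\mathbb E(1-qr\tau)^2=1-2q+(2-r)q^2$. ∎

### C.2 Malthusian exponents

**Lemma 4.** *If $\Xi>0$ and $\sum_j\mathcal K(j)\Xi^j\ge1$, then $\limsup_k(\mathbb E\phi_k)^{1/k}\ge1/\Xi$ on the separable problem.*

*Proof.* Let $\hat\psi=\sum_k\psi(k)\Xi^k$. All terms of (1) are nonnegative and $F(0)=1$, so $\hat\psi\ge1+\hat\psi$. Thus $\hat\psi=\infty$, which forces $\limsup_k\psi(k)^{1/k}\ge1/\Xi$. Finally, $\mathbb E\phi_k\ge\frac{c_i}{2n}\psi(k)$. ∎

**Proof of Proposition 3.** With $c_i=L_i$ we have $q=q_i>2/(2-r)$, so $\|\mathcal K\|>1$. By monotone convergence, the hypothesis of Lemma 4 holds for some $\Xi<1$. ∎

**Proof of Proposition 4.** Here $r=1/n\le1/2$, and every coordinate has $q\le1$. By (19), and by minimizing over $q$,

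$$r\sum_jj\mathcal K(j)=1-2(2-r)q+(6-6r+r^2)q^2\ge\frac{2-2r}{6-6r+r^2}\ge\frac14 .$$

Put $\Xi=1+4r(1-\|\mathcal K\|)$. Bernoulli's inequality $\Xi^j\ge1+j(\Xi-1)$ gives $\sum_j\mathcal K(j)\Xi^j\ge1$. We apply this to two coordinates.

* For coordinate 1, $q=\gamma n\mu$ and $1-\|\mathcal K\|\le2q$. So $\Xi\le1+8\gamma\mu$.
* For coordinate 2, $q=\gamma L$ and $1-\|\mathcal K\|\le\min\{1,\,2(1-q)+r\}\le4\varepsilon$. So $\Xi\le1+16\varepsilon/n$.

By (7), $\min\{8\gamma\mu,16\varepsilon/n\}\le(8+64)\rho$. Lemma 4 completes the proof. ∎

### C.3 Proof of Proposition 6

Condition on the state at the start of a block of $n$ iterations, and call that time $0$. Each entry overwritten during the block is a uniformly random entry of the starting table, so its conditional mean is $g_0$.

The recursion is linear. Hence the conditional mean of $(x_k-g_0/c,\ g_k)^T$ is multiplied at each step by

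$$J=\begin{pmatrix}1&-\gamma\\c/n&1-\gamma c/n\end{pmatrix},\qquad\det J=1 .$$

Let $u_1,u_2$ be the standard basis of $\mathbb R^2$. Over one block, the mean of $(x,g)^T$ is multiplied by

$$N=J^n+c^{-1}(I-J^n)u_1u_2^T .$$

Write $\gamma c=4n\sin^2(\vartheta/2)$ with $\vartheta\in(0,\pi)$, so that $\operatorname{tr}J=2\cos\vartheta$. By the Cayley–Hamilton theorem,

$$(J^n)_{21}=\frac cn\cdot\frac{\sin n\vartheta}{\sin\vartheta}.$$

Since $\det J^n=1$, we have $(J^{-n})_{21}=-(J^n)_{21}$. The matrix determinant lemma gives

$$\det N=1+c^{-1}(J^{-n})_{21}=1-\frac{\sin n\vartheta}{n\sin\vartheta}.$$

Now $4n\sin^2(\pi/2n)\le\pi^2/n<\gamma L$. We can therefore choose $\vartheta$ slightly larger than $\pi/n$ while keeping $c\le L$. Then $\sin n\vartheta<0$, so $\det N>1$ and $N$ has an eigenvalue of modulus greater than one.

For some initial state, $\mathbb E(x_k,g_k)$ is therefore unbounded. Because $g_k=(x_k-x_{k+1})/\gamma$, the sequence $\mathbb Ex_k$ is unbounded. So is $\mathbb E\phi_k\ge\frac c2(\mathbb Ex_k)^2$. ∎
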